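\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\UA}{\mathfrak{A}}
\newcommand{\hh}{\hat{h}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{IntroConjecture}[IntroTheorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

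\title[Small points in isogeny classes]
{Small points in isogeny classes and the geometric Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric Bogomolov conjecture describes the subvarieties of one abelian
variety over a function field that have a dense set of small points. We let
the abelian variety run through a whole isogeny class. Let $A_0$ be an abelian
variety over a function field of characteristic zero whose maximal nowhere
degenerate abelian subvariety is trivial. We prove that if a subvariety of the
universal abelian variety has dense small points in the fibers isogenous to
$A_0$, then it is a family of torsion subvarieties. More generally, we treat
the points close to the isogeny orbit of a subgroup of finite rank. This joins
the Bogomolov conjecture with the Andr\'e--Pink--Zannier conjecture.
\end{abstract}

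\maketitle

\section*{Introduction}

\subsection{Background and main results}

Let $K$ be the function field of a polarized normal projective variety of
positive dimension over an algebraically closed field $k$. Every abelian
variety $A_0$ over $\Kbar$ has a largest abelian subvariety $\mathfrak m$ with
good reduction everywhere, called its maximal nowhere degenerate abelian
subvariety. Extending work of Gubler \cite{gubler}, Yamaki reduced the
geometric Bogomolov conjecture for $A_0$ to the conjecture for $\mathfrak m$.
In particular he obtained the following.

\begin{IntroTheorem}[Yamaki \cite{yamaki}]\label{thm:yamaki}
Assume $\mathfrak m=0$. Let $X\subset A_0$ be a closed subvariety in which the
points of canonical height at most $\epsilon$ are Zariski dense for every
$\epsilon>0$. Then $X$ is a torsion translate of an abelian subvariety.
\end{IntroTheorem}

The full conjecture was later proved by Gao--Habegger \cite{GH} and
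Cantat--Gao--Habegger--Xie \cite{CGHX} in characteristic zero, and by
Xie--Yuan \cite{XY} in general. Uniform versions are due to Hultberg
\cite{hultberg} and Lin--Lu--Yap \cite{LLY}. Over number fields, Poonen
\cite{poonen} and Zhang \cite{zhang} combined the Bogomolov and Mordell--Lang
conjectures, and Liu \cite{liu} has treated the geometric analogue.

These results control the small points in one abelian variety at a time. In a
family, even the uniform ones allow exceptional small points in every fiber,
and the exceptions can be dense in the total space. For example, a non-torsion
section of a non-constant elliptic surface over $\Kbar$ becomes torsion in
infinitely many fibers. We show that this does not happen within an isogeny
class.

From now on $k$ has characteristic zero. Put $g=\dim A_0$. Let $M$ be the
moduli space of principally polarized abelian varieties of dimension $g$ with
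symplectic level $3$ structure, and let $\pi:\UA\to M$ be the universal family.
Let $\hh:\UA(\Kbar)\to\RR_{\geq0}$ be the fiberwise canonical height attached
to the polarization. Let $\Gamma\subset A_0(\Kbar)$ be a subgroup of finite
rank. For a closed subvariety $X\subset\UA_{\Kbar}$, we denote by
$X(\Gamma;\epsilon)$ the set of $x\in X(\Kbar)$ such that the fiber
$\UA_{\pi(x)}$ is isogenous to $A_0$ and
\[
x=\phi(\gamma)+z,\qquad
\phi\in\Hom(A_0,\UA_{\pi(x)}),\quad\gamma\in\Gamma,\quad\hh(z)\leq\epsilon .
\]
The isogenies need not respect polarizations.

Let $F$ be an algebraic closure of the function field of $\pi(X)$. We say that
$X$ is \emph{special over its base} if an irreducible component of the
geometric generic fiber $X_F$ has the form
\[
A'+\iota(P)+t .
\]
Here $A'\subset\UA_F$ is an abelian subvariety, $t$ is a torsion point, $P$ is
a $\Kbar$-point of an abelian variety $A_1$ over $\Kbar$, and
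$\iota:(A_1)_F\to\UA_F$ is a homomorphism. If we can take $P=0$, we say that
$X$ is \emph{torsion over its base}. The statement we aim at is the following.

\begin{IntroConjecture}\label{conj}
Assume that $A_0$ has trivial $\Kbar/k$-trace. If $X(\Gamma;\epsilon)$ is
Zariski dense in $X$ for every $\epsilon>0$, then $X$ is special over its
base. If moreover $\Gamma=0$, then $X$ is torsion over its base.
\end{IntroConjecture}

For $X$ inside one fiber, this contains the geometric Bogomolov conjecture and
the geometric Mordell--Lang theorem \cite{buium} for $A_0$. With $\epsilon=0$,
it is the fiberwise part of the Andr\'e--Pink--Zannier conjecture
\cite{pink}, cases of which were proved by Habegger \cite{habegger}, Gao
\cite{gao} and Dill \cite{dill1,dill2}. The other part of that conjecture
describes the base $\pi(X)$. For that we refer to Richard--Yafaev \cite{RY};
we do not use it.

Our main result has the same hypothesis on $A_0$ as Theorem~\ref{thm:yamaki}.

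\begin{IntroTheorem}\label{thm:main}
Conjecture~\ref{conj} holds if $\mathfrak m=0$.
\end{IntroTheorem}

In characteristic zero, Theorem~\ref{thm:yamaki} is the case where $\pi(X)$ is
a point and $\Gamma=0$. Theorem~\ref{thm:main} puts no restriction on $X$ or
on $\pi(X)$.

We deduce it from a statement about monodromy. Suppose that $K$ is the
function field of a complex curve. We say that $A_0$ \emph{has no unitary
part} if no non-zero vector in the real homology $H_1$ of a fiber has a
bounded monodromy orbit.

\begin{IntroTheorem}\label{thm:monodromy}
Let $K$ be the function field of a complex curve. Conjecture~\ref{conj} holds
if $A_0$ has no unitary part.
\end{IntroTheorem}

This hypothesis follows from $\mathfrak m=0$ (Lemma~\ref{lem:degenerate}). It
also holds for some nowhere degenerate abelian varieties, such as the abelian
surfaces over compact Shimura curves.

\begin{IntroCorollary}\label{cor:finite}
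Let $A_0$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:monodromy}, and
let $X\subset\UA_{\Kbar}$ be any closed subvariety. There exist $\epsilon>0$
and finitely many subvarieties of $X$, each torsion over its base, whose union
contains all $x\in X(\Kbar)$ with $\hh(x)\leq\epsilon$ and $\UA_{\pi(x)}$
isogenous to $A_0$.
\end{IntroCorollary}

We do not prove Conjecture~\ref{conj} in full. Abelian varieties with a
unitary part are not covered, and our argument says nothing in positive
characteristic.

\subsection{Idea of the proof}

Let $K=\CC(B)$, and take a generic sequence $x_i=\phi_i(\gamma_i)+z_i$ in $X$
with $\hh(z_i)\to0$. We view the $x_i$ as complex curves in
$B\times\UA(\CC)$ and study the support of their limit measure.

The abelian varieties isogenous to $A_0$ share one real variation of Hodge
structure and differ only in their lattices. The monodromy orbits of these
lattices equidistribute in a homogeneous space. We get this from the theorem
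of Mozes--Shah, in the way Eskin--Oh \cite{EO} treated Hecke points.

In the fiber direction we use Betti coordinates and monodromy, following
\cite{GH,CGHX}. If the $\phi_i(\gamma_i)$ have unbounded height, the curves
locally approach linear subspaces, as in \cite{XYpartial}, and the limit
measure is invariant under a subtorus. Modulo that subtorus, the support
consists of leaves of a foliation. It follows that the curves accumulate along
cosets of abelian subvarieties contained in $X$.

Accumulation alone is compatible with the $x_i$ being generic. The key step is
Proposition~\ref{prop:key}: a non-zero section of small height cannot spend a
fixed proportion of its area very close to the zero section. Its proof plays
the curvature of the Hodge bundle against an exact degree bound for theta
functions. It has the role that a drift function has for random walks
\cite{EM}, and it shows that the $x_i$ actually lie on the cosets.

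\subsection{Organization}

In \S\ref{sec:prelim} we collect facts on Betti coordinates and monodromy. In
\S\ref{sec:equi} we prove equidistribution in the base. The key proposition is
proved in \S\ref{sec:key}, and it is applied to limit measures in
\S\ref{sec:support}. The main results are deduced in \S\ref{sec:main}.

\section{Preliminary}\label{sec:prelim}

Until the end of \S\ref{sec:support}, $K=\CC(B)$ for a smooth connected affine
curve $B$, and $A_0$ is the generic fiber of a polarized abelian scheme over
$B$. We are free to replace $K$ by a finite extension. In particular we assume
that all endomorphisms of $A_0$ are defined over $K$.

\subsection{Betti coordinates}

A polarized abelian scheme over a complex curve $C$ is locally a constant
family of real tori. The derivative of a smooth section $x$ in these
coordinates is a $1$-form $dx$ with values in the real homology of the fibers.
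The section is holomorphic if and only if $dx$ is complex linear. We write
$|\cdot|$ for the Hodge norm on the homology, and also for the distance to the
origin in a fiber.

On $\UA(\CC)$ we use the usual coordinates $(\tau,z)$, with $\tau$ in the
Siegel space and $z\in\CC^g$. Put $Y=\im\tau$, so that
$|z|^2={}^t\bar zY^{-1}z$, and
\[
\kappa=-dd^c\log\det Y,\qquad
\omega=2\pi\,dd^c\bigl({}^t(\im z)Y^{-1}(\im z)\bigr).
\]
Both forms are semipositive, $\kappa$ comes from a K\"ahler form on $M(\CC)$,
and $\kappa+\omega$ is K\"ahler. The form $\omega$ is the Betti form. For a
holomorphic section $x$, the form $x^*\omega$ is a constant multiple of
$|dx|^2$. If $x\in\UA(\Kbar)$ is given by a morphism $C\to\UA$, with $C\to B$
finite of degree $d$, then
\begin{equation}\label{eq:height}
\hh(x)=\frac{c}{d}\int_Cx^*\omega
\end{equation}
for a fixed constant $c>0$; see \cite[Theorem~B]{CGHX}.

\subsection{Monodromy}

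Let $\tilde B$ be the universal cover of $B$, with deck group $\pi_1$ and base
point $b_0$. Let $V=V_\QQ\otimes\RR$ be the first homology of the fiber at
$b_0$, let $\psi$ be the polarization, and put $G=\mathrm{Sp}(V,\psi)$. Each
$b\in\tilde B$ gives a complex structure $J_b$ on $V$, and
$J_{\gamma b}=\gamma J_b\gamma^{-1}$ for $\gamma\in\pi_1$.

Let $\Pi\subset G$ be the image of $\pi_1$. By \cite[\S4.2]{deligne}, we may
assume that its Zariski closure $\mathbf H$ is a connected semisimple
$\QQ$-group. Subgroups of finite index in $\Pi$ are then Zariski dense as
well. Let $\tilde{\mathbf H}$ be the simply connected cover of $\mathbf H$.
After a further finite extension, $\Pi$ lies in the image of
$\tilde{\mathbf H}(\QQ)$. Put $H=\tilde{\mathbf H}(\RR)$, and let $H^+$ be the
product of its non-compact simple factors. In an algebraic representation of
$\mathbf H$, a vector has a bounded $\Pi$-orbit exactly when it is fixed by
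$H^+$. Thus $A_0$ has no unitary part if and only if $V^{H^+}=0$. In that case
its trace is trivial.

\begin{Lemma}\label{lem:degenerate}
If $\mathfrak m=0$, then $A_0$ has no unitary part.
\end{Lemma}

\begin{proof}
We may assume that the local monodromies at the punctures of $B$ are
unipotent. Let $W\subset V_\QQ$ be the subspace fixed by all their conjugates.
Every vector with bounded orbit lies in $W\otimes\RR$. As the fixed space of a
normal subgroup, $W$ is a sum of isotypic components. So it is the image of a
central idempotent of $\End_{\mathbf H}(V_\QQ)$. By the theorem of the fixed
part, the Hodge circle acts on $\End_H(V)$ by algebra automorphisms. Being
connected, it fixes the central idempotents. Hence $W$ is the homology of an
abelian subvariety. That subvariety has trivial local monodromy, so it has
good reduction everywhere. Therefore $W=0$.
\end{proof}

\emph{Until the end of \S\ref{sec:support}, we assume that $A_0$ has no
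unitary part.} Let $\mathcal E$ be the real span of the forms $dx$ with
$x\in A_0(K)$.

\begin{Lemma}\label{lem:hodge}
\begin{enumerate}
\item No non-zero $v\in V_\CC$ lies in $V_b^{-1,0}$ for all $b$ in a non-empty
open subset of $\tilde B$.
\item We have $\End_H(V)=\End(A_0)\otimes\RR$. Every $H$-stable subspace of
$V$ is stable under all $J_b$, and hence is non-degenerate for $\psi$.
\item The space $\mathcal E$ is finite dimensional, is stable under
$\End_H(V)$, and injects into $H^1(\pi_1,V)$. Its elements are complex linear
and square integrable on $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By analytic continuation, such a $v$ lies in $V_b^{-1,0}$ for every $b$.
Then $\Pi v\subset V_{b_0}^{-1,0}$. On this subspace the Hodge norm is given by
a $\Pi$-invariant Hermitian form. So $\Pi v$ is bounded and $v=0$.

(2) The algebra $\End_{\mathbf H}(V_\QQ)$ carries a Hodge structure independent
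of $b$. An element of type $(-1,1)$ has image in every $V_b^{-1,0}$, so it
vanishes by (1). Hence the whole algebra has type $(0,0)$, which gives the
first assertion. An $H$-stable subspace is the image of an element of
$\End_H(V)$, which gives the second.

(3) The group $A_0(K)$ is finitely generated by the Lang--N\'eron theorem. A
section with trivial class in integral cohomology lifts to the Lie algebra
bundle. It is then infinitely divisible in $A_0(K)$, and hence zero. So
$A_0(K)\otimes\RR$ injects into $H^1(\pi_1,V)$. The remaining assertions follow
from (2) and \eqref{eq:height}.
\end{proof}

\subsection{Isogeny classes and lattices}\label{sec:lattices}

Let $\mathcal L$ be the space of lattices in $V$ on which $\psi$ is integral
and unimodular, equipped with a symplectic level $3$ structure. It is a
homogeneous space under $G$ with arithmetic stabilizers. We write $\Lambda_y$
for the lattice underlying $y\in\mathcal L$. A pair
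$(b,y)\in\tilde B\times\mathcal L$ defines the point $(V/\Lambda_y,J_b,\psi)$
of $M(\CC)$, and a triple $(b,y,\beta)$ with $\beta\in V/\Lambda_y$ defines a
point of $B\times\UA(\CC)$. These maps are real analytic and invariant under
the diagonal action of $\pi_1$.

Let $s\in M(\Kbar)$ be such that $\UA_s$ is isogenous to $A_0$. An isogeny
identifies the homology of $\UA_s$ with a lattice $\Lambda\subset V_\QQ$. Its
polarization becomes $\psi(a\,\cdot,a\,\cdot)$ for a positive symmetric element
$a$ of $\End(A_0)\otimes\RR$. Thus $a\Lambda$ underlies a point
$y\in\mathcal L$, and we say that $y$ \emph{represents} $s$. Since $a$ commutes
with $H$, the stabilizer of $y$ contains a congruence subgroup of
$\tilde{\mathbf H}(\QQ)$. In particular $\Pi y$ is finite, and the connected
\'etale cover
\[
B_y=(\tilde B\times\Pi y)/\pi_1
\]
of $B$ maps onto the closure of $s$ in $B\times M$. If $c\in G$ commutes with
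$H$, then $cy$ gives the same family by Lemma~\ref{lem:hodge}(2). We allow
$cy$ as a representative too.

\section{Equidistribution of isogeny classes}\label{sec:equi}

This section describes the limit of the curves $B_y$. We use two results on a
quotient of a semisimple real group by an arithmetic lattice.

The first is \cite[Theorem~1.1]{MS}. Suppose that probability measures $m_i$,
each invariant and ergodic under a unipotent one-parameter subgroup, converge
to a probability measure $m$. Then $m$ is the invariant measure on a closed
orbit of a connected group $R$, and it is ergodic under a subgroup generated
by unipotent one-parameter subgroups. Moreover
$\supp m_i\subset g_i\supp m$ for large $i$, with $g_i\to1$.

The second is \cite[Proposition~3.2]{shah}. If such an orbit passes through the
identity coset, then $R=\mathbf R(\RR)^\circ$, where $\mathbf R$ is the smallest
$\QQ$-group containing some group generated by unipotent one-parameter
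subgroups.

\begin{Proposition}\label{prop:equi}
Let $s_i\in M(\Kbar)$ be points whose fibers are isogenous to $A_0$. After
passing to a subsequence, to Galois conjugates, and to a finite \'etale cover
of $B$, there exist representatives $y_i$, a connected semisimple subgroup
$N\subset G$ normalized by $H$, and a closed $\Pi$-stable $N$-orbit
$Z\subset\mathcal L$ with the following properties.
\begin{enumerate}
\item We have $y_i\in Z$, and the uniform probability measures $\mu_i$ on
$\Pi y_i$ converge to an $N$-invariant probability measure $\mu$ on $Z$.
\item The stabilizer in $N$ of a point of $Z$ is Zariski dense in $N$.
\end{enumerate}
\end{Proposition}

The group $N$ may be trivial.

\begin{proof}
Choose representatives $y_i$. By strong approximation
\cite[Theorem~5.4]{nori}, the preimage of $\Pi$ in $\tilde{\mathbf H}(\QQ)$ has
compact open closure in the finite adelic points. The rational points of this
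closure form an arithmetic lattice $\Delta\subset H$, and
$\Delta y_i=\Pi y_i$.

Let $\delta:H\to H\times G$ be the diagonal map. The $\delta(H)$-orbit of
$(1,y_i)$ in $H/\Delta\times\mathcal L$ is closed and is a finite cover of
$H/\Delta$. Let $m_i$ be its invariant probability measure. Choose a unipotent
one-parameter subgroup $u_t$ of $H^+$ that is non-trivial in every simple
factor. No $\QQ$-factor of $\mathbf H$ is compact, since $\Pi$ is Zariski dense
and preserves a lattice. So $m_i$ is $u_t$-ergodic by Moore's theorem.

\emph{Step 1. The $m_i$ are tight.}
Fix $i$. For almost every $h\in H$, any $\Lambda_{y_i}$-rational subspace $W$
that is stable under $h^{-1}u_th$ is stable under all conjugates of $u_t$.
Indeed, there are countably many $W$, and the condition is analytic in $h$.
Such a $W$ is $H^+$-stable. Its stabilizer in $\mathbf H$ is a $\QQ$-group, so
$W$ is $H$-stable. By Lemma~\ref{lem:hodge}(2) it is a complex subspace. The
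covolume of $h\Lambda_{y_i}\cap W$ for the Hodge metric at $b_0$ is therefore
the Pfaffian of $\psi$, which is a positive integer.

Thus $h\Lambda_{y_i}$ has no $u_t$-invariant rational subspace of covolume less
than $1$. It has only finitely many primitive sublattices of covolume less
than $1$, and their covolumes grow along $u_t$. By quantitative non-divergence
\cite[Theorem~5.2]{KM}, the upper density of the times $t$ at which
$u_th\Lambda_{y_i}$ has a non-zero vector shorter than $\epsilon$ is at most
$C\epsilon^\alpha$. Here $C,\alpha>0$ depend only on $g$. Tightness follows from
the ergodic theorem and Mahler's criterion.

\emph{Step 2. The limit.}
Pass to a subsequence with $m_i\to m$, and let $R$ and $g_i$ be as in the
theorem of Mozes--Shah. Both $\delta(H)$ and $g_i^{-1}\delta(H)g_i$ lie in $R$.
Homomorphisms from a semisimple Lie algebra are locally rigid, by Whitehead's
lemma. So after multiplying $g_i$ on the right by elements of $R$ tending to
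$1$, we may assume that $g_i$ centralizes $\delta(H)$. For large $i$ we then
have $g_i=(1,c_i)$, with $c_i$ commuting with $H$. Replace $y_i$ by
$c_i^{-1}y_i$ and discard finitely many terms. Now $\supp m_i\subset\supp m$
for all $i$.

Give $G$ the rational structure defined by $\Lambda_{y_1}$, and write
$R=\mathbf R(\RR)^\circ$ as above. Every $R$-stable subspace of $V$ is
$H$-stable, hence non-degenerate, and so has an $R$-stable complement.
Therefore the unipotent radical of $\mathbf R$ acts trivially on $V$. It also
maps trivially to the semisimple quotient $\tilde{\mathbf H}$. Hence
$\mathbf R$ is reductive. By minimality it is semisimple and has no compact
$\QQ$-factor.

Let $N\subset G$ be the identity component of the kernel of $R\to H$. It comes
from a product of $\QQ$-factors of $\mathbf R$. So it is semisimple, it is
normalized by $H$, and its arithmetic subgroups are Zariski dense by Borel's
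theorem.

The fiber of $\supp m\to H/\Delta$ over the identity coset is a finite union of
closed $N$-orbits of finite volume, permuted transitively by $\Delta$. In the
local coordinates $(h,y)\mapsto(h\Delta,hy)$, the measure $m_i$ is the product
of Haar measure and the uniform measure on $\Pi y_i$. So these uniform measures
converge to the invariant measure on the fiber. Pass to a subsequence in which
all $y_i$ lie in one component $Z$, and replace $\Pi$ by the stabilizer of $Z$.
\end{proof}

\section{Small sections near the zero section}\label{sec:key}

We keep $y_i$, $N$ and $Z$ as in Proposition~\ref{prop:equi}. Fix a small
coordinate disc $D\subset\tilde B$ around $b_0$ whose closure embeds in $B$.
We normalize its Euclidean area to be $1$.

Let $C_i\to B_{y_i}$ be finite morphisms from smooth connected curves, and let
$d_i$ be the degree of $C_i$ over $B$. We write $C_i(D)$ for the preimage of
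$D$, and $\area_i$ for the pull-back of the area divided by $d_i$. There is a
locally constant map $y:C_i(D)\to\Pi y_i$, which sends $\area_i$ to $\mu_i$. If
$\partial$ is one of the two real coordinate vector fields on $D$, Stokes'
theorem gives
\begin{equation}\label{eq:stokes}
\int\partial\varphi\;d\area_i=0\qquad(\varphi\in C_c^\infty(C_i(D))).
\end{equation}

\begin{Proposition}\label{prop:key}
Let $w_i:C_i\to\UA(\CC)$ be holomorphic lifts of the maps $C_i\to M(\CC)$.
Assume that no $w_i$ is the zero section and that
$d_i^{-1}\int_{C_i}w_i^*\omega\to0$. Then
\[
\lim_{\rho\to0}\ \limsup_{i\to\infty}\ \area_i\{|w_i|<\rho\}=0 .
\]
\end{Proposition}

\subsection{A potential from theta functions}

Let $m\geq4$ be even. Let $\theta(z)=\theta(\tau,z)$ be the vector with entries
\[
\sum_{n\in a+\ZZ^g}\exp(\pi\sqrt{-1}\,m\,{}^tn\tau n+2\pi\sqrt{-1}\,m\,{}^tnz),
\qquad a\in m^{-1}\ZZ^g/\ZZ^g ,
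\]
and put
\[
\vartheta(z)=\bigl((2/m)^g\det Y\bigr)^{1/4}
\exp\bigl(-\pi m\,{}^t(\im z)Y^{-1}(\im z)\bigr)\,\theta(z).
\]
Poisson summation gives the classical formula
\begin{equation}\label{eq:poisson}
|\langle\vartheta(z),\vartheta(z')\rangle|=
\Bigl|\sum_{\lambda\in\ZZ^g+\tau\ZZ^g}
e^{-\frac{\pi m}{2}|z-z'-\lambda|^2+\pi\sqrt{-1}\,m\,\psi(z+z',\lambda)}\Bigr| .
\end{equation}
It shows that
\[
u=\log\|\vartheta(z)\wedge\vartheta(0)\|^2
=\log\bigl(\|\vartheta(z)\|^2\|\vartheta(0)\|^2
-|\langle\vartheta(z),\vartheta(0)\rangle|^2\bigr)
\]
is a function on $\UA(\CC)$. It is smooth outside the zero section, because
$\theta$ embeds each fiber in projective space. There we have
\[
\Phi:=dd^cu+\kappa+m\omega=dd^c\log\|\theta(z)\wedge\theta(0)\|^2\geq0 .
\]
Near the zero section we also have the semipositive form
$\Theta=dd^c\log|z|^2$.

\begin{Lemma}\label{lem:theta}
\begin{enumerate}
\item Let $C$ be a smooth connected algebraic curve. Let $w:C\to\UA(\CC)$ be a
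holomorphic map, not contained in the zero section, with
$\int_Cw^*(\kappa+\omega)<\infty$. Then
\[
\int_Cw^*\Phi\leq\int_Cw^*\kappa+m\int_Cw^*\omega .
\]
\item Let $M_0\subset M(\CC)$ be compact, and let $\epsilon,\rho\in(0,1)$.
There exist $m$, $C_0>0$ and $\rho'\in(0,\rho)$ such that, over $M_0$,
\begin{align*}
\Phi&\geq(1-\epsilon)\kappa&&\text{where }|z|\geq\rho,\\
\Phi+C_0\omega&\geq(1-\epsilon)(\kappa+\Theta)&&\text{where }0<|z|<\rho'.
\end{align*}
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $t$ be a local coordinate at a puncture of $C$. By the Schwarz lemma
for the period map, Hodge norms are distorted by at most a power of
$\log(1/|t|)$. So \eqref{eq:poisson} gives $u\circ w\leq O(\log\log(1/|t|))$.

Regard $\sigma=w^*(\kappa+m\omega)$ as a finite positive measure on the
compactification $\overline C$, and let $v$ be a local potential of it. Then
$u\circ w+v$ is subharmonic away from the punctures, and it is bounded above by
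$o(\log(1/|t|))$ near them. It therefore extends subharmonically. Hence
$dd^c(u\circ w)+\sigma$ is a positive measure on $\overline C$. It dominates
$w^*\Phi$ and has the same total mass as $\sigma$.

(2) By \eqref{eq:poisson}, $u$ tends to $0$ in $C^2$ on $\{|z|\geq\rho\}$ over
$M_0$ as $m\to\infty$. So $dd^cu\geq-\epsilon(\kappa+\omega)$ there for large
$m$, which gives the first inequality.

On a fixed small neighborhood of the zero section over $M_0$,
\eqref{eq:poisson} gives
\[
e^u=1-e^{-\pi m|z|^2}+O(e^{-cm})
\]
in $C^4$, for some $c>0$. Let $Q_m$ be the quadratic term of $e^u$ at $z=0$. It
is a Hermitian form in $z$, and $Q_m/(\pi m)$ tends to $|z|^2$ together with two
derivatives in $\tau$. For large $m$, the holomorphic vector
$\theta(z)\wedge\theta(0)$ therefore generates the ideal of the zero section.
So $\Phi$, like $\Theta$, extends smoothly to the blow-up of that section.

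On the exceptional divisor $E$ we have $\Phi|_E=\kappa+dd^c\log Q_m$. This
converges to the K\"ahler form $(\kappa+\Theta)|_E$. Fix $m$ so large that
$\Phi-(1-\epsilon)(\kappa+\Theta)$ is positive definite on the tangent bundle
$TE$ over $M_0$. At points of $E$, the pull-back of $\omega$ is semipositive
with kernel exactly $TE$. By compactness, adding $C_0\omega$ with $C_0$ large
gives a form that is positive definite at all points of $E$ over $M_0$. It is
then positive on a neighborhood of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Suppose the assertion is false. After passing to a subsequence, there is an
$a>0$ such that
\begin{equation}\label{eq:accumulate}
\liminf_i\ \area_i\{|w_i|<\rho\}\geq a\qquad\text{for all }\rho>0 .
\end{equation}
We may also assume that the distribution of $|w_i|$ under $\area_i$ converges.

\emph{Step 1.} We claim that, for every compact $M_0\subset M(\CC)$,
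\begin{equation}\label{eq:thetasmall}
\lim_{\rho\to0}\ \limsup_i\ \frac1{d_i}
\int_{\{0<|w_i|<\rho,\ \pi(w_i)\in M_0\}}w_i^*\Theta=0 .
\end{equation}
The pull-back of $\kappa$ under $b\mapsto(b,y)$ does not depend on $y$. It is a
form on $B$ whose total mass $h$ is finite by the Schwarz lemma. Let $\lambda_i$
be the image of $d_i^{-1}w_i^*\kappa$ in $\UA(\CC)$. Each $\lambda_i$ has mass
$h$, and the $\lambda_i$ are tight because the $\mu_i$ are. We may assume
$\lambda_i\to\lambda$.

Given $\epsilon$, enlarge $M_0$ so that every $\lambda_i$ has mass at most
$\epsilon$ outside $\pi^{-1}(M_0)$. Choose $\rho$ with
$\lambda\{0<|z|\leq\rho\}<\epsilon$, and take $m,C_0,\rho'$ from
Lemma~\ref{lem:theta}(2). For large $i$ we have
$\lambda_i\{\rho'\leq|z|\leq\rho\}<\epsilon$. Let $I_i$ be the normalized
integral in \eqref{eq:thetasmall} with radius $\rho'$. Since $\Phi\geq0$
everywhere, the two parts of Lemma~\ref{lem:theta} give
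\[
(1-\epsilon)(h-2\epsilon+I_i)\leq h+\frac{m+C_0}{d_i}\int_{C_i}w_i^*\omega .
\]
The last term tends to $0$. Letting $\epsilon\to0$ proves the claim.

\emph{Step 2.} Choose a compact set $Z_0\subset Z$ with $\mu_i(Z_0)\geq1-a/2$
for all $i$. We keep only the components of $C_i(D)$ on which $y\in Z_0$. On
them the injectivity radius of the fibers is bounded below. So where $|w_i|$ is
small, $w_i$ lifts uniquely to a short holomorphic section of the Lie algebra
bundle, which we identify with $V_b^{-1,0}\subset V_\CC$. The line spanned by
this lift defines a map $\ell_i$ to $\PP(V_\CC)$, smooth across the zeros of
$w_i$.

The flat derivative of the lift is the sum of its Chern derivative, which lies
in $V^{-1,0}$, and a component in $V^{0,-1}$. By Griffiths' curvature formula,
the squared norm of the second component is minus the curvature of the Lie
algebra bundle, evaluated on the lift. The form $dd^c\log|w_i|^2$ is the sum of
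this term and the squared norm of the Chern derivative modulo $\ell_i$, both
divided by $|w_i|^2$. Hence $|d\ell_i|^2$ is bounded by a constant times
$w_i^*\Theta$.

Let $\chi:\RR_{\geq0}\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$
on $[1,\infty)$. Put $\chi_{i,\rho}=\chi(|w_i|/\rho)$. In Betti coordinates the
Hodge norm has bounded logarithmic derivative on $D$, so
\[
|\partial\chi_{i,\rho}|\leq
C\bigl(\rho^{-1}|dw_i|+\mathbf 1_{\{\rho/2\leq|w_i|\leq\rho\}}\bigr).
\]
Combining this with \eqref{eq:thetasmall} and the Cauchy--Schwarz inequality,
we obtain
\begin{equation}\label{eq:flat}
\lim_{\rho\to0}\ \limsup_i\int
\bigl(|\partial\chi_{i,\rho}|+\chi_{i,\rho}|\partial\ell_i|\bigr)\,d\area_i=0 .
\end{equation}

Push $\chi_{i,\rho}\area_i$ forward to $D\times\PP(V_\CC)$ by $(b,\ell_i)$. Take
a weak limit $\sigma$, first as $i\to\infty$ and then as $\rho\to0$. No mass
escapes, because the projections to $D$ are bounded by the area. So $\sigma$
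has mass at least $a/2$ by \eqref{eq:accumulate}. It is supported on the pairs
$(b,\ell)$ with $\ell\subset V_b^{-1,0}$.

For $\varphi\in C_c^\infty(D\times\PP(V_\CC))$, apply \eqref{eq:stokes} to
$\chi_{i,\rho}\,\varphi(b,\ell_i)$. By \eqref{eq:flat} we get
$\int\partial\varphi\,d\sigma=0$ for both coordinate fields. Thus $\sigma$ is
the product of the area and a non-zero measure on $\PP(V_\CC)$. A line in the
support of that measure lies in $V_b^{-1,0}$ for every $b\in D$. This
contradicts Lemma~\ref{lem:hodge}(1). \qed

\section{Supports of limit measures}\label{sec:support}

In this section we use Proposition~\ref{prop:key} to locate the points of a
sequence from the support of its limit measure.

\subsection{Invariant subanalytic sets}

We use the following standard facts on a bounded subanalytic family of sets;
see \cite{vdDM}.
\begin{itemize}
\item The $e$-dimensional volumes of the members of dimension at most $e$ are
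bounded. This follows from uniform finiteness and the Cauchy--Crofton formula.
\item Outside a closed null subset of the base, the family is locally
topologically trivial. There, compact members vary continuously in the
Hausdorff metric.
\item If the members are finite, then over some open ball the family is a
disjoint union of graphs of analytic maps.
\end{itemize}

The next lemma is an affine variant, for subanalytic sets, of the results of
Muchnik and Guivarc'h--Starkov used in \cite{CGHX}.

\begin{Lemma}\label{lem:cosets}
Let a group act on a torus $V/\Lambda$ by affine automorphisms whose linear
parts form a subgroup of finite index in $\Pi$. Let $S$ be an invariant closed
subanalytic subset. Assume that whenever $S$ contains the image of an open
piece of an affine subspace, it contains the image of the whole subspace. Then
$S$ is a finite union of cosets of subtori whose tangent spaces are $H$-stable.
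\end{Lemma}

\begin{proof}
Let $S'$ be a non-empty invariant subanalytic open subset of $S$, of dimension
$e$. Let $W$ be the set of points near which $S'$ is an $e$-dimensional
analytic manifold. We show that the closure of $W$ is a finite union of
$e$-dimensional cosets. This is clear for $e=0$, so let $e>0$.

The manifold $W$ is invariant and has finite volume. Let
$t(p)\in\bigwedge^eV$ be the unit vector, defined up to sign, that represents
$T_pW$. Let $E$ be the span of these vectors. For every linear part $\gamma$,
the integral $\int_W|\gamma t(p)|$ equals the volume of $W$. This integral
defines a norm on $\End(E)$, so the group acts boundedly on $E$. Hence $H^+$
acts trivially on $E$. Renormalize $t(p)$ and the volume using an invariant
Euclidean norm on $E$. The volume is now a finite invariant measure on $W$ with
full support.

Contract $t(p)$ with the derivative $dt_p\in\Hom(T_pW,E)$. This gives a
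continuous equivariant map $W\to\bigwedge^{e-1}V\otimes E$. A finite invariant
measure on a vector space is carried by vectors with bounded orbits. So the
values of this map are fixed by $H^+$. It follows that $dt_p$ is an
$H^+$-equivariant map from $T_pW\subset V$ to a trivial representation. Since
$V^{H^+}=0$, we get $dt_p=0$.

Thus each of the finitely many components of $W$ is an open piece of an affine
subspace. By assumption, $S$ contains the closure of the image of that
subspace, which is a coset. The coset has dimension $e$, since $S$ has
dimension $e$ near $W$. It is contained in the closure of $W$, provided that it
meets $S\setminus S'$ in a nowhere dense subset. This proviso holds when
$S\setminus S'$ is a finite union of cosets.

We apply this first with $S'=S$, then remove the cosets found, and repeat. The
dimension of $S'$ drops each time. So $S$ is a finite union of cosets. The
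maximal cosets are permuted by the group, so their tangent spaces are
$H$-stable.
\end{proof}

\subsection{The dichotomy}

\begin{Proposition}\label{prop:dichotomy}
Let $X\subset\UA_{\Kbar}$ be closed, and let $x_i\in X(\Gamma;\epsilon_i)$ with
$\epsilon_i\to0$. Put $A_i=\UA_{\pi(x_i)}$. After passing to a subsequence, one
of the following holds.
\begin{enumerate}
\item[(a)] There are non-zero abelian subvarieties $A_i'\subset A_i$ of bounded
degree with $x_i+A_i'\subset X$.
\item[(b)] There are an integer $n\geq1$, a polarized abelian variety $A_*$
over $\Kbar$, a point $P\in A_*(\Kbar)$, and embeddings $\iota_i:A_*\to A_i$
compatible with the polarizations, such that $nx_i=\iota_i(P)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Enlarge $K$ so that $X$ is defined over $K$ and every element of $\Gamma$ has a
non-zero multiple in $A_0(K)$. We may replace the $x_i$ by Galois conjugates,
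since the pair $(A_*,P)$ has only finitely many conjugates. Let
$\mathcal X\subset B\times\UA$ be the closure of $X$. Apply
Proposition~\ref{prop:equi} to the points $\pi(x_i)$, and let
\[
T=\{(y,\beta)\mid y\in Z,\ \beta\in V/\Lambda_y\}.
\]
This is a torus bundle over $Z$ and a homogeneous space under $N\ltimes V$. We
call a point \emph{periodic} if its orbit under $\pi_1$ is finite.

Write $x_i=\phi_i(\gamma_i)+z_i$, and choose $C_i\to B_{y_i}$ as in
\S\ref{sec:key} over which these data are defined. The homomorphism $\phi_i$
acts on $V$ through $\End_H(V)$. So Lemma~\ref{lem:hodge} and
\eqref{eq:height} give
\begin{equation}\label{eq:derivative}
dx_i=\eta_i+dz_i,\qquad\eta_i\in\mathcal E,\qquad
\frac1{d_i}\int_{C_i}|dz_i|^2\to0 .
\end{equation}
Let $\nu_i$ be the image of $\area_i$ in $D\times T$ under $x_i$. It projects to
$\area\otimes\mu_i$. After passing to a subsequence, $\nu_i$ converges to a
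probability measure $\nu$ lying over $\area\otimes\mu$. The support of $\nu$
maps into $\mathcal X$.

\emph{Step 1. The unbounded part of $\eta_i$.}
Call a subspace of $V$ \emph{admissible} if it is stable under $H$ and $N$, and
is $\Lambda_y$-rational for one, hence every, $y\in Z$. If a subspace is stable
under $H$ and $N$, then the smallest $\Lambda_{y_1}$-rational subspace containing
it is admissible. Indeed, the latter is stable under the stabilizers of $y_1$
in $\Pi$ and in $N$, and these are Zariski dense.

Let $U$ be an admissible subspace of maximal dimension such that $\nu$ is
invariant under translation by $U$. Let $\bar\nu_i$ and $\bar\nu$ be the images
of $\nu_i$ and $\nu$ in $D\times T/U$. Let $\bar\eta_i\in\mathcal E$ be the
projection of $\eta_i$ to $U^\perp$. We claim that the $\bar\eta_i$ are bounded.

By \eqref{eq:stokes} and \eqref{eq:derivative}, every
$\varphi\in C_c^\infty(D\times T/U)$ satisfies
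\begin{equation}\label{eq:transport}
\int\bigl(\partial\varphi+\nabla_{\bar\eta_i(\partial)}\varphi\bigr)\,
d\bar\nu_i\longrightarrow0 ,
\end{equation}
where $\nabla$ is the directional derivative in the torus. Suppose that
$\|\bar\eta_i\|\to\infty$ and $\bar\eta_i/\|\bar\eta_i\|\to\zeta$ along a
subsequence. Then $\int\nabla_{\zeta(\partial)}\varphi\,d\bar\nu=0$. So for
almost every $(b,y)$, the conditional measure of $\nu$ on the torus is
invariant under $U+\im\zeta_b$. It is then invariant under the smallest
$\Lambda_y$-rational subspace containing $U+\im\zeta_b$.

Write $y=qy_1$ with $q\in N$. For each of the countably many
$\Lambda_{y_1}$-rational subspaces $W$, the condition
$q^{-1}\im\zeta_b\subset W$ is analytic in $(b,q)\in\tilde B\times N$. So it
holds either everywhere or on a null set. The span of $U$ and all the spaces
$q^{-1}\im\zeta_b$ is stable under $H$ and $N$, and it is larger than $U$. Its
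rational hull is admissible and preserves almost every conditional measure.
This contradicts the maximality of $U$, and the claim follows.

\emph{Step 2. The support.}
We may now assume $\bar\eta_i\to\eta\in\mathcal E$. Put $f(b)=\int_{b_0}^b\eta$
for $b\in\tilde B$, and define
\[
\Sigma=\{(y,\beta)\in T\mid(b,y,\beta+f(b)+v)\in\mathcal X
\text{ for all }b\in\tilde B,\ v\in U\}.
\]
By analytic continuation, it is enough to impose the condition for
$b\in\overline D$ and $|v|\leq1$. So $\Sigma$ is closed and subanalytic. It is
invariant under the affine action
\begin{equation}\label{eq:affine}
\gamma\cdot(y,\beta)=(\gamma y,\ \gamma\beta-f(\gamma b_0))
\qquad(\gamma\in\pi_1).
\end{equation}
From now on, $\pi_1$ acts on $T$ in this way.

Change the fiber coordinate from $\beta$ to $\beta-f(b)$. By
\eqref{eq:transport}, $\bar\nu$ becomes the product of the area and a measure
on $T/U$. Hence $\nu$ is supported in $D\times\Sigma$ in the new coordinates. In
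particular every fiber $\Sigma_y$ is non-empty.

For periodic $y$, Lemma~\ref{lem:cosets} applies to $\Sigma_y$; its hypothesis
on affine subspaces holds by analytic continuation. So $\Sigma_y$ is the union
of finitely many maximal cosets. Their tangent spaces contain $U$ and are
$H$-stable, so they define abelian subvarieties. For large $i$, the orbit
$\Pi y_i$ meets a fixed ball in $Z$. Apply the volume bound over this ball to
the set of points at which $\Sigma_y$ has a given local dimension. We find an
$r$ such that, for all large $i$ and all $y\in\Pi y_i$, there are at most $r$
maximal cosets and their abelian subvarieties have degree at most $r$.

\emph{Step 3. The points lie on the cosets.}
The function $(y,\beta)\mapsto\operatorname{dist}(\beta,\Sigma_y)$ is continuous
over an open subset of $Z$ of full measure, and it vanishes on the support of
$\nu$. So there are $\rho_i\to0$ such that
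$\operatorname{dist}(x_i-f,\Sigma_y)\leq\rho_i$ on at least half of the area of
$C_i(D)$.

The choice of a maximal coset $Q\subset\Sigma_y$ defines an \'etale cover of
$C_i$ of degree at most $r$. On one of its connected components, the inequality
\begin{equation}\label{eq:near}
\operatorname{dist}(x_i-f,Q)\leq\rho_i
\end{equation}
holds on a proportion at least $1/(2r)$ of the area over $D$. Replace $C_i$ by
that component.

Let $p_Q$ be the projection of $V$ onto the $\psi$-orthogonal complement of the
tangent space of $Q$. Since the degrees are bounded, there is a fixed integer
$n_0\geq1$ such that $n_0p_Q$ preserves $\Lambda_y$. Then
\[
w_i=n_0p_Q(x_i-f-Q)
\]
is a well-defined section over $C_i$, with derivative
$n_0p_Q(\bar\eta_i-\eta+dz_i)$. This derivative is complex linear, so $w_i$ is
holomorphic. Moreover $d_i^{-1}\int_{C_i}w_i^*\omega\to0$.

By \eqref{eq:near} and Proposition~\ref{prop:key}, $w_i=0$ for all large $i$.
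Hence $x_i-f-Q$ is an $n_0$-torsion section of the quotient by the abelian
subvariety attached to $Q$. For $y$ in a compact subset of $Z$, the non-zero
$n_0$-torsion points of these quotients are bounded away from the origin. So
\eqref{eq:near} and the tightness of the $\mu_i$ force this torsion section to
vanish. Thus $x_i-f$ takes its values in $Q$.

If $Q$ has positive dimension for infinitely many $i$, we are in case (a), by
the definition of $\Sigma$. Otherwise, let $\Sigma^0\subset\Sigma$ be the set of
points that are isolated in their fibers. For large $i$, each branch of $x_i$
has the form $\beta+f$ with $(y,\beta)\in\Sigma^0$, and these points form one
$\pi_1$-orbit. We show that (b) holds in this case.

\emph{Step 4. The isolated points.}
Choose a ball $O\subset Z$ over which $\Sigma^0$ is a disjoint union of finitely
many graphs of analytic sections. After passing to a subsequence, one of these
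sections, say $\sigma$, meets the orbit attached to every $x_i$. Let
$\mathfrak n$ be the Lie algebra of $N$. The action of $N\ltimes V$ identifies
all tangent spaces of $T$ with $\mathfrak n\ltimes V$. Let $\mathfrak t(y)$ be
the tangent space of the graph of $\sigma$ over $y$.

If $y\in O$ is periodic, then so is $\sigma(y)$, because $\Sigma^0_y$ is finite.
So $\mathfrak t(y)$ is stable under a subgroup of finite index in $\pi_1$,
acting through $G\ltimes V$ by the adjoint representation. The Zariski closure
of the image of $\pi_1$ in $G\ltimes V$ is connected, being an extension of
$\mathbf H$ by a vector group. Hence $\mathfrak t(y)$ is stable under $\pi_1$.

The points of $\Sigma^0$ over $\Pi y_i$ form at most $r$ orbits. So
$\mathfrak t$ takes at most $r$ values on $O\cap\Pi y_i$. These sets become
dense in $O$, and $\mathfrak t$ is continuous. Therefore $\mathfrak t$ is
constant.

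The vector fields in $\mathfrak t$ are tangent to the graph, so $\mathfrak t$ is
a Lie subalgebra. It projects isomorphically onto $\mathfrak n$. Write
$V=V^N\oplus V'$ with $V'=\mathfrak nV$. Both summands are admissible, by
Proposition~\ref{prop:equi}(2). By Whitehead's lemma,
\[
\mathfrak t=\{(\xi,-\xi v)\mid\xi\in\mathfrak n\}
\]
for a unique $v\in V'$. The common zero set in $V$ of these affine vector fields
is $v+V^N$, and it is stable under \eqref{eq:affine}. So the $V'$-component of
$\eta$ has trivial class in $H^1(\pi_1,V)$, and it vanishes by
Lemma~\ref{lem:hodge}(3). Thus $f$ takes its values in $V^N$. It follows that
$v$ is fixed by $\Pi$, so $v=0$.

Fix a periodic $y_0\in O$. We have shown that $\sigma$ has the form
\[
\sigma(qy_0)=\beta_*+q\beta'\qquad(\beta_*\in V^N,\ \beta'\in V'),
\]
where $q$ runs over a lift of $O$ to $N$. The class of $\beta'$ modulo the
projection of $\Lambda_{y_0}$ has a finite orbit under the stabilizer of $y_0$ in
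$\Pi$. Subgroups of finite index in $\Pi$ have no invariant vectors, so $\beta'$
is rational. Choose $n\geq1$ with $n\beta'\in\Lambda_{y_0}$.

The lattice $\Lambda_y\cap V^N$ is independent of $y\in Z$ and is $\Pi$-stable.
It defines a fixed polarized abelian variety $A_*$, embedded in every $A_i$. On
one branch over $D$ we have $nx_i=n(\beta_*+f)$, which is a section of $A_*$
independent of $i$. Hence the $nx_i$ are Galois conjugate points of
$A_*(\Kbar)$. Passing to a subsequence gives (b).
\end{proof}

\section{Main results}\label{sec:main}

We now deduce the statements of the introduction. Call a sequence in a variety
\emph{generic} if all its subsequences are Zariski dense.

If every $X(\Gamma;\epsilon)$ is dense in $X$, then there is a generic sequence
$x_i\in X(\Gamma;1/i)$. Indeed, choose a countable dense subset of each
$X(\Gamma;1/i)$. These subsets and $X$ are defined over a countable
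algebraically closed field. Enumerate the proper closed subsets of $X$ defined
over that field, and take $x_i$ outside the first $i$ of them.

\subsection{Proof of Theorem~\ref{thm:monodromy}}

Put $S=\pi(X)$, and let $A'$ be the identity component of the stabilizer of a
component of $X_F$. Because of the level structure, all endomorphisms of
$\UA_F$ are defined over $\Kbar(S)$; see \cite{silverberg}. So $A'$ is the same
for all components.

Let $e$ be an endomorphism equal to a positive multiple of the orthogonal
projector with kernel $A'$. It extends over a dense open subset of $S$, and it
increases $\hh$ by at most a constant factor. The closure of $e(X)$ therefore
satisfies the hypothesis of the theorem. The conclusion for it implies the
conclusion for $X$, since $e$ induces multiplication by a positive integer on
$\UA_F/A'$. Thus we may assume that the components of $X_F$ have finite
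stabilizers.

Apply Proposition~\ref{prop:dichotomy} to a generic sequence. For a fixed degree
bound, condition (a) defines a constructible subset of $X$. So does condition
(b) for fixed $n$, $A_*$ and $P$. This is because the relevant Hilbert and
homomorphism schemes are of finite type. Hence the geometric generic point
$\xi$ of $X$ satisfies (a) or (b). The abelian subvariety or the embedding in
question is defined over $F$, since $F$ is algebraically closed.

In case (a), a non-zero abelian subvariety stabilizes a component of $X_F$,
which we have excluded. So $n\xi=\iota(P)$. Choose $P'$ with $nP'=P$. Then
$\xi-\iota(P')$ is torsion, so $X$ is special over its base.

If $\Gamma=0$, then $\hh(P)=n^2\hh(x_i)\to0$. As $A_*$ has trivial trace, $P$ is
torsion. So $X$ is torsion over its base. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Write $K=k(\mathfrak B)$. Choose a generic sequence
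$x_i=\phi_i(\gamma_i)+z_i$ as above, together with isogenies between $A_0$ and
its fibers. All these data are defined over an algebraic closure of
$k_0(\mathfrak B)$, for a countable algebraically closed subfield
$k_0\subset k$. Embed $k_0$ in $\CC$.

Let $B\subset\mathfrak B_\CC$ be a complete intersection curve for a very ample
multiple of the polarization, whose equations have coefficients algebraically
independent over $k_0$. If $\mathfrak B$ is a curve, take $B=\mathfrak B_\CC$.
Restriction gives an embedding $k_0(\mathfrak B)\to\CC(B)$, which we extend to
algebraic closures.

The preimage of $B$ in any finite normal cover defined over $k_0$ is
irreducible. It avoids the closed subsets of codimension two defined over
$k_0$. It meets every prime divisor defined over $k_0$ transversally, at points
generic over $k_0$, and the number of these points is proportional to the
degree of the divisor. So the embedding multiplies heights by a fixed constant.
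Also, an abelian variety that is degenerate somewhere remains so over
$\overline{\CC(B)}$. Hence the hypothesis $\mathfrak m=0$ is preserved.

By Lemma~\ref{lem:degenerate} and Theorem~\ref{thm:monodromy}, the conclusion
holds over $\overline{\CC(B)}$. Being special, or torsion, over the base is
unaffected by extensions of algebraically closed fields. Indeed, abelian
subvarieties and torsion points are unchanged, and the trace of the generic
fiber commutes with such extensions. This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}

The Zariski closures of the sets $X(0;\epsilon)$ decrease with $\epsilon$, so
they are constant for small $\epsilon$. Each irreducible component of this
constant closed set satisfies the hypothesis of Conjecture~\ref{conj} with
$\Gamma=0$. It is therefore torsion over its base. \qed

\begin{Remark}
For $\Gamma=0$ the converse holds. If $X$ is torsion over its base, then the
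torsion multisections of $X\to\pi(X)$ are dense in $X$. So if the fibers
isogenous to $A_0$ are dense in $\pi(X)$, their torsion points are dense in $X$.
\end{Remark}

\end{document}
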